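\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Laplace eigenvalues under an upper curvature bound]{Large spectral gaps and prescribed Laplace eigenvalues under an upper bound on the sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed connected manifold of dimension at least three carries metrics with sectional curvature below one and arbitrarily large first eigenvalue. More generally, any finite part of the Laplace spectrum can be prescribed, with multiplicities, by a metric whose sectional curvature is below any given positive number. The volume can be given any sufficiently large value at the same time, and any positive value in dimension three.
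\end{abstract}

\maketitle

\section{Introduction}

This paper shows that, from dimension three on, a positive upper bound on the sectional curvature puts no restriction on any finite part of the Laplace spectrum, whatever the topology. For a closed connected Riemannian manifold $(M,g)$, we write
$$0=\lambda_0(g)<\lambda_1(g)\leq\lambda_2(g)\leq\cdots$$
for the eigenvalues of the Laplacian, repeated according to multiplicity, and $\sec(g)$ for the sectional curvature. On the two-sphere, Hersch's inequality \cite{Her} and the Gauss--Bonnet formula give
\begin{equation}\label{eq:hersch}
\lambda_1(g)\leq\frac{8\pi}{\vol(g)}\leq 2\max\sec(g).
\end{equation}
The bound in terms of the volume has no analogue in higher dimensions. Bleecker \cite{Ble} showed this for a class of manifolds with a unit Killing field, and Colbois and Dodziuk \cite{CD} for all manifolds. Colin de Verdi\`ere \cite{CdV} prescribed any finite part of the spectrum, and Lohkamp \cite{Loh} added the volume and an upper bound on the Ricci curvature to the data. Upper bounds for $\lambda_1$ do hold in terms of the diameter and a lower bound on the Ricci curvature \cite{Che}, and also in terms of the volume, the injectivity radius and an upper bound on the sectional curvature \cite{Kok}.

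This leaves the outer inequality in \eqref{eq:hersch}. On a sphere, or on any given simply connected manifold, is $\lambda_1$ bounded in terms of $\max\sec$ alone? We know of no earlier answer, even for $S^3$. Gromov \cite{Gro,BG} found metrics on $S^3$ with $\sec\leq1$ and small diameter, and Bavard \cite{Bav} extended this to other three-manifolds, but a small diameter does not force a large spectral gap. Mukherjee \cite{Muk} approximates finite spectra in constant negative curvature, on manifolds which depend on the spectrum. Our first result is that the answer is negative on every manifold of dimension at least three.

\begin{theorem}\label{thm:gap}
Every closed connected manifold of dimension $n\geq3$ admits smooth metrics with $\sec<1$ and with $\lambda_1$ arbitrarily large.
\end{theorem}

The proof occupies Section \ref{sec:gap}. As in \cite{Ble}, the gap is produced by a twisted bundle with long fibres. Bleecker's twisting comes from the curvature of a connection, and it creates large positive sectional curvature. We use instead a flat connection over a punctured sphere, together with the Aharonov--Bohm inequality of Laptev and Weidl \cite{LW}. The punctures are closed by a variant of the Gromov--Thurston filling (see \cite{BH}). The topology of $M$ is placed behind one puncture, in a region whose volume grows so quickly towards the bundle that it carries no small eigenvalue.

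Theorem \ref{thm:gap} is contained in the following statement, which is proved in Section \ref{sec:prescribe} using the stability argument of \cite{CdV}.

\begin{theorem}\label{thm:prescribe}
Let $M$ be a closed connected manifold of dimension $n\geq3$. Let $\epsilon>0$ and $0<a_1\leq\dots\leq a_k$. There is $V_0\geq0$ such that, for every $V>V_0$, some smooth metric $g$ on $M$ satisfies
$$\sec(g)<\epsilon,\qquad \vol(g)=V,\qquad \lambda_j(g)=a_j\quad(1\leq j\leq k).$$
If $n=3$, one can take $V_0=0$.
\end{theorem}

The hypothesis $n\geq 3$ is needed because of \eqref{eq:hersch}. By the Cartan--Hadamard theorem, the curvature bound cannot be replaced by $\sec\leq0$ unless $M$ is aspherical. In dimension three we obtain an almost nonpositively curved version of the theorem of Colbois and Dodziuk.

\begin{corollary}
Every closed connected three-manifold admits metrics $g_\epsilon$ of unit volume with $\sec(g_\epsilon)<\epsilon$ and $\lambda_1(g_\epsilon)=1/\epsilon$, for all $\epsilon>0$.
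\end{corollary}

\begin{remark}
For $n\geq4$ our proof does not give $V_0=0$, and we do not know whether this holds. The construction also gives no control of the diameter.
\end{remark}

\section{Large eigenvalues on manifolds with curvature bounded above}\label{sec:gap}

We prove Theorem \ref{thm:gap} in the stronger form of Proposition \ref{prop:block}. Throughout, $n\geq3$. For a compact connected Riemannian manifold $W$ with nonempty boundary, let $I(W)$ be the least constant such that
\begin{equation}\label{eq:I}
\int_W|u|\leq I(W)\Big(\int_W|\nabla u|+\int_{\partial W}|u|\Big)
\end{equation}
for all Lipschitz functions $u$. Cutting off near the boundary shows that it suffices to test functions which vanish on $\partial W$. Applied to $u^2$, the inequality gives
\begin{equation}\label{eq:I2}
\int_Wu^2\leq4I(W)^2\int_W|\nabla u|^2+2I(W)\int_{\partial W}u^2.
\end{equation}

Call a cylinder $\Sigma\times[r_-,r_+]$ with metric $dr^2+g_r$ a \emph{$\tau$-collar} if its volume density $J$ is nondecreasing in $r$ and $\int_{r_-}^rJ\leq\tau J(r)$. This holds if $J$ is nondecreasing and $r_+-r_-\leq\tau$. It also holds if $e^{-r/\tau}J$ is nondecreasing. Integrating along the lines of a $\tau$-collar, we get
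$$\max\Big\{\frac1\tau\int|u|,\ \int_{r=r_-}|u|\Big\}\leq\int|\partial_ru|+\int_{r=r_+}|u|.$$
Hence attaching a $\tau$-collar to $\partial W$ along $r=r_-$ increases $I(W)$ by at most $\tau$.

We use the following observation twice. Given $a,\epsilon>0$, there is a smooth nondecreasing function $f$ on $[0,\infty)$ with
\begin{equation}\label{eq:turn}
f(r)=e^{ar}\ \text{ for } r\leq1,\qquad f''>-\epsilon f,\qquad f\ \text{constant for large } r,
\end{equation}
and its final value can be made as large as we like. Indeed, take $f'/f\geq0$ compactly supported, equal to $a$ on a long interval, and with derivative greater than $-\epsilon$.

The first lemma changes the shape of a convex boundary within a very thin collar.

\begin{lemma}\label{lem:collar}
Let $(W,g)$ be compact, with $\sec<\epsilon$ and strictly convex boundary. Let $h$ be any metric on $\partial W$ and let $0<\tau\leq1$. One can attach to $W$ a $\tau$-collar, followed by an end $\partial W\times[0,\infty)$ with metric
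$$dr^2+e^{2ar}Kh,\qquad a\geq1/\tau,\quad K\geq1,$$
so that the resulting manifold $\widehat W$ is smooth and has $\sec<\epsilon$.
\end{lemma}

\begin{proof}
Extend $g$ slightly beyond $\partial W$ and write it there as $ds^2+\gamma_s$. For some $s_0\in(0,1)$ we have $\gamma_s'>0$ and $\sec<\epsilon$ on $[0,s_0]$. If $K$ is large, this family continues smoothly to all $s\geq0$, with $\gamma_s'>0$ and with $\gamma_s=e^{2(s-2)}Kh$ for $s\geq1$.

Consider $v(s)^{-2}ds^2+\gamma_s$, where $v\geq1$ is nondecreasing. Every tangent plane is spanned by $Y$ and $(\cos\theta)\,v\partial_s+(\sin\theta)X$, with $X,Y$ orthonormal and tangent to a level of $s$. Put $B=\gamma_s'/2$. By the Riccati, Codazzi and Gauss equations, the curvature of this plane is
\begin{equation}\label{eq:curv}
\cos^2\theta\,\big(v^2R_1-vv'B(Y,Y)\big)+2\sin\theta\cos\theta\,vR_2+\sin^2\theta\,(R_3-v^2b).
\end{equation}
Here $R_1,R_2,R_3$ do not depend on $v$, the last being the intrinsic curvature of $\gamma_s$, and $b$ is the determinant of $B$ on the span of $X,Y$. For $s\leq1$ we have $|R_i|\leq C$, $B\geq c\gamma_s$ and $b\geq c^2$, with $c>0$.

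Take $v=\exp\int_0^sN\chi$, where $N$ is large, $0\leq\chi\leq1$, $\chi=1$ on $[N^{-2},1]$, and $\chi=0$ near $0$ and on $[2,\infty)$. There are three ranges to check.

On $[0,N^{-2}]$, $v$ is close to $1$ and the term containing $v'$ is nonpositive, so $\sec<\epsilon$.

On $[N^{-2},1]$, the first two terms of \eqref{eq:curv} add up to at most
$$-(Nc-C)(v\cos\theta)^2+2C|v\cos\theta|\leq\frac{C^2}{Nc-C}.$$
For $s\leq s_0$ we have $R_3-v^2b\leq R_3-b$, which is a sectional curvature of $g$. For $s\geq s_0$ we have $R_3-v^2b<0$. So again $\sec<\epsilon$ for large $N$.

For $s\geq1$ we have $R_1=-1$, $R_2=0$ and $b=1$, and $v$ is large, so all terms are nonpositive.

Finally, as $N\to\infty$, the length of the collar $0\leq s\leq2$ tends to zero and $a=v(2)$ tends to infinity.
\end{proof}

\begin{proposition}\label{prop:convex}
Let $W$ be a compact connected $n$-manifold with nonempty boundary, and let $\epsilon>0$. Then $W$ has metrics with $\sec<\epsilon$, strictly convex boundary, and $I(W)$ arbitrarily small.
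\end{proposition}

\begin{proof}
Such a manifold is obtained from a ball by attaching finitely many handles of indices $1\leq j\leq n-1$. We start with a small Euclidean ball. Suppose that $W$ has $\sec<\epsilon$ and strictly convex boundary, and that $W'$ is obtained by attaching a $j$-handle along $Z\times D^{n-j}\subset\partial W$, where $Z=S^{j-1}$. It suffices to construct, for each $\tau\in(0,1]$, such a metric on $W'$ with
\begin{equation}\label{eq:step}
I(W')\leq2I(W)+5\tau.
\end{equation}

Choose $h$ on $\partial W$ so that on $Z\times D^{n-j}$ it is the product of a round metric of curvature less than $\epsilon$ and the Euclidean unit disc. Form $\widehat W$ by Lemma \ref{lem:collar}, and put $y=3e^{-ar}$ and $H=9a^2Kh$. On the end,
$$a^2g=y^{-2}(dy^2+H),\qquad 0<y\leq3,$$
and $H=H_Z+|dx|^2$ on a neighbourhood $Z\times\{|x|\leq3\}$ of $Z$.

Let $G$ be a smooth nondecreasing function of $|x|$, equal to $|x|^2$ for $|x|\leq1$ and constant for $|x|\geq5/2$, with $G<9$ and $G''>-2$. Extend it to $\partial W$ as a constant, and remove the set $\{y^2<G\}$ from $\widehat W$. By the formula for a conformal change, the Hessian of $G-y^2$, restricted to the tangent space of its zero set, is $\Hess_HG+2H$. This is positive definite, so the new boundary is strictly convex.

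Put $e^{-2s}=y^2+|x|^2$ and $\sinh t=|x|/y$. The part $s\geq0$ of the remaining manifold is $B\times[0,\infty)\times Z$, where $B=\{\sinh t\leq1\}$ is a ball in hyperbolic $(n-j)$-space and $t$ is the distance to its centre. On this part
$$a^2g=g_B+\cosh^2t\,\big(ds^2+e^{2s}H_Z\big).$$
We replace $[0,\infty)\times Z$ by a disc $D^j$ of curvature less than $\epsilon/a^2$, leaving $[0,1]\times Z$ unchanged. For $j=1$ this is an interval. For $j\geq2$ we replace $e^s$ by a function as in \eqref{eq:turn}, with parameters $1$ and $\epsilon/a^2$. We then close the resulting cylinder with a large multiple of a fixed metric on $D^j$ having a round product collar.

The function $\cosh t$ is convex and at least $1$. The warped product formula \cite{BO} therefore gives $\sec(g)<\epsilon$ on $P=B\times D^j$, and $\partial B\times D^j$ is strictly convex. The compact manifold so obtained is diffeomorphic to $W'$.

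Let $u$ vanish on $\partial W'$. The radii of $B$ have $g$-length less than $1/a$, and the volume density increases along them. Hence
$$\int_P|u|\leq a^{-1}\int_P|\nabla u|.$$
Let $\chi$ equal $1$ outside $P$, $1-s$ on $\{0\leq s\leq1\}$, and $0$ on the rest of $P$. Then $|\nabla\chi|\leq a$, and $\chi u$ extends by zero to a compactly supported function on $\widehat W$. Since $\widehat W$ is exhausted by $W$ with two $\tau$-collars attached,
$$\int|u|\leq\int|\chi u|+\int_P|u|\leq2\big(I(W)+2\tau\big)\int|\nabla u|+\tau\int|\nabla u|.$$
This is \eqref{eq:step}.
\end{proof}

We turn to the pieces which will be glued in at the punctures. Let $F=\R^{n-2}/\Lambda$ be a flat torus with Euclidean coordinates $z$, and let $\varphi\in\R/2\pi\Z$ be the angle on $\partial D^2$. Each piece has boundary $\partial D^2\times F=\{r=\rho\}$, near which $r\leq\rho$ and the metric is
\begin{equation}\label{eq:model}
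dr^2+\kappa^2r^2d\varphi^2+|dz+m\,d\varphi|^2,\qquad m\in\R^{n-2}.
\end{equation}

\begin{lemma}\label{lem:tail}
Given $\kappa,\rho,\epsilon>0$, there is $L_0$ with the following property. If $|m|\geq L_0$, then $X=D^2\times F$ has a smooth metric with $\sec<\epsilon$ and $I(X)\leq2\rho$ which equals \eqref{eq:model} near the boundary.
\end{lemma}

\begin{proof}
Put $L=|m|$. Write $z=(z_1,z^\perp)$ with $z_1$ in the direction of $m$, and put $\zeta=z_1+L\varphi$. Fix a smooth nondecreasing function $f_0$ with $f_0(s)=s$ near $0$ and $f_0(s)=1$ for $s\geq1$. Fix a cutoff $\chi(r)$ equal to $1$ for $r\leq\rho/2$ and to $0$ near $\rho$. Let $f(r)=f_0(1+r/L)$, and let $w$ be a smooth convex function with
$$w(r)=c\cosh\frac{r+L}{\rho}\quad(-L\leq r\leq0),\qquad w(r)=\kappa r\quad(r\geq\rho/2).$$
Such a function exists when $c>0$ is small enough. For $-L\leq r\leq\rho$ consider
$$dr^2+w^2\big(d\varphi-\chi L^{-1}d\zeta\big)^2+f^2d\zeta^2+|dz^\perp|^2.$$
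For small $s=r+L$ this equals
$$ds^2+s^2(d\varphi+L^{-1}dz_1)^2+L^{-2}w^2dz_1^2+|dz^\perp|^2,$$
so it is a smooth metric on $D^2\times F$.

On $r\leq\rho/2$ the curvature operator is diagonal, with entries $-w''/w$, $-w'f'/(wf)$, $-f''/f$ and $0$. All of these are at most $CL^{-2}$. On $\rho/2\leq r\leq\rho$, in the local coordinates $(r,\varphi,\zeta,z^\perp)$, the metric converges smoothly to a flat one as $L\to\infty$. Thus $\sec<\epsilon$ for large $L$. The density $J=wf$ satisfies $\int_{-L}^rJ\leq2\rho J(r)$, and integration by parts gives $I(X)\leq2\rho$.
\end{proof}

\begin{lemma}\label{lem:horn}
Let $M$ be a closed connected $n$-manifold, $0<\rho\leq1$ and $\epsilon>0$. Let $V_F$ be any sufficiently large number, or any positive number if $n=3$. Then there are a flat torus $F$ of volume $V_F$, an embedding $D^2\times F\subset M$, and a metric on the closure $X$ of its complement, such that $\sec<\epsilon$, $I(X)\leq2\rho$, and the metric has the form \eqref{eq:model} with $\kappa=1$ near $\partial X$.

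Moreover, there is a surjective homomorphism $\vartheta\colon F\to\R/\Z$ with $|d\vartheta|\to0$ as $V_F\to\infty$. If $n=3$, then $|d\vartheta|=1/V_F$.
\end{lemma}

\begin{proof}
Let $\tau=\rho/4$. Embed $D^2\times T^{n-2}$ in a ball in $M$, and let $W$ be the closure of its complement. Apply Proposition \ref{prop:convex} and then Lemma \ref{lem:collar}, and cut the end at a variable height. This gives a translation invariant metric $h$ on $\partial W=T^{n-1}$ and a number $a\geq1/\tau$ such that, for every $\sigma\geq1$,
\begin{equation}\label{eq:W}
\begin{gathered}
W\text{ has a metric with $\sec<\epsilon$ and }I(W)\leq3\tau\\
\text{which equals }dr^2+\sigma^2e^{2ar}h\text{ near }\partial W=\{r=0\}.
\end{gathered}
\end{equation}

For $n=3$ we make a different choice. By Myers' theorem \cite{Mye} and Thurston's hyperbolization \cite{Thu}, $M$ contains a null-homotopic knot whose complement has a complete hyperbolic metric of finite volume. Let $W$ be its exterior. Replace the warping function of the cusp by a convex function which is eventually constant. This gives $W$ a metric with $\sec\leq0$ and a flat product collar, whose boundary metric we call $h/4$. Multiplying lengths by a small $\sigma$ makes $I(W)\leq\tau$. Put $a=1/\tau$ and attach $dr^2+\sigma^2w(r)^2h$, $-\tau\leq r\leq0$, where $w$ is convex, equal to $1/2$ near $-\tau$ and to $e^{ar}$ near $0$. Thus \eqref{eq:W} holds for all small $\sigma>0$, with $a$ and $h$ independent of $\sigma$.

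In either case let $\theta$ be the angle on $\partial D^2$ and let $\theta_1$ be the first angle on $T^{n-2}$. For an integer $N$ put $\varphi=\theta+N\theta_1$ and $F=\ker\varphi$. Replacing $\theta$ by $\varphi$ is a change of coordinates which extends over $D^2\times T^{n-2}$ and identifies it with $D^2\times F$. For some $m$,
$$h=\beta^2d\varphi^2+|dz+m\,d\varphi|_h^2,\qquad\beta=1/|d\varphi|_h,$$
and $N\beta$ has a positive limit as $N\to\infty$.

Let $f$ be as in \eqref{eq:turn}, constant near $T$. Attach to $W$ the $\tau$-collar
$$dr^2+\sigma^2\beta^2e^{2ar}d\varphi^2+\sigma^2f(r)^2|dz+m\,d\varphi|_h^2,\qquad0\leq r\leq T.$$
Its curvature operator is diagonal, and the only entries which can be positive equal $-f''/f<\epsilon$. Give $F$ the metric $\sigma^2f(T)^2h|_F$.

If $\sigma\leq2$ and $N$ is large, then $\sigma\beta e^{aT}(1+a\rho)<\rho$. So there is a convex increasing function $w$ on $[0,\rho]$, equal to $\sigma\beta e^{a(T+r)}$ near $0$ and to $r$ near $\rho$. Attach the $\rho$-collar $dr^2+w^2d\varphi^2+|dz+m\,d\varphi|^2$, which has $\sec\leq0$. The result $X$ has $I(X)\leq4\tau+\rho=2\rho$.

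We have $\vol(F)=(\sigma f(T))^{n-2}\vol(h)/(2\pi\beta)$. For $n\geq4$, every large value is attained with $N$ large and $\sigma\in[1,2]$. On $F$ we have $d\theta_1=-d\theta/N$, so $\vartheta=\theta_1/2\pi$ satisfies $|d\vartheta|=O(1/N)$. For $n=3$, every positive value is attained with $N$ large and $\sigma$ small, and $F$ is a circle of length $V_F$.
\end{proof}

From now on $D$ denotes the Euclidean unit disc.

\begin{proposition}\label{prop:block}
There are absolute constants $A,C>0$ with the following property. Let $M$ be a closed connected $n$-manifold and let $\epsilon>0$. For every sufficiently large $V_F$, and every $V_F>0$ if $n=3$, there are a flat torus $F$ as in Lemma \ref{lem:horn} and a metric on $M$ which contains an isometric copy of $D\times F$ and satisfies
\begin{equation}\label{eq:block}
\sec<\epsilon,\qquad\lambda_1\geq1/C,\qquad\big|\vol/\vol(F)-A\big|<\epsilon.
\end{equation}
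Also, for every flat $(n-2)$-torus $F$, the manifold $S^2\times F$ has a metric satisfying \eqref{eq:block} which is the product $D\times F$ over some disc in $S^2$.
\end{proposition}

\begin{proof}
We prove the first statement. For the second, omit the point $p_0$ below.

Let $(S,g_S)$ be the double of a square of side $10$. It is a flat sphere of area $A=200$, with four cone points of angle $\pi$. Fix disjoint Euclidean unit discs $D,D_0,D_1$ in it, and let $p_0$ be the centre of $D_0$. Choose $\rho_0\leq1/2$ with $4\pi\rho_0^2<\epsilon/2$. Lemma \ref{lem:horn} with $\rho=\rho_0$ gives $F=\R^{n-2}/\Lambda$, a piece $X_{p_0}$ and a vector $m_{p_0}$.

Only finitely many characters $e^{i\xi\cdot z}$ of $F$ have $0<|\xi|\leq1$. Choose $m\in\R^{n-2}$ and $d>0$ with
\begin{equation}\label{eq:flux}
\operatorname{dist}(\xi\cdot m,\Z)\geq d\quad\text{for all these }\xi.
\end{equation}
Choose finitely many disjoint discs in $D_1$, of radii at most $d$ and total area at least $2$. Let $P$ consist of their centres and the four cone points.

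Take $\rho$ so small that $4\pi\rho^2\#P<\min\{1,\epsilon/2\}$, and that the balls of radius $2\rho$ about the centres lie in their discs, while those about the cone points are disjoint and miss $D\cup D_0\cup D_1$. Put $\rho_p=\rho$ for $p\in P$ and $\rho_{p_0}=\rho_0$. Let $S'$ be $S$ with all the balls $B(p,\rho_p)$ removed. The part $\Omega$ of $S'$ covered by the small discs has area at least $1$.

Choose vectors $m_p$, $p\in P$, with $m_{p_0}+\sum_Pm_p=0$, with $m_p\in m+\Lambda/2\pi$ at the centres, and all long enough for Lemma \ref{lem:tail} with $\kappa\in\{1/2,1\}$. There is a closed $\R^{n-2}$-valued one-form $\alpha$ on $S'$ which vanishes on $D$ and equals $m_p\,d\varphi$ on each annulus $A_p=B(p,2\rho_p)\setminus B(p,\rho_p)$. Give $Y=S'\times F$ the flat metric
$$g_S+|dz+\alpha|^2.$$
Glue in $X_{p_0}$, and at each $p\in P$ the piece $X_p$ of Lemma \ref{lem:tail}. The complement of $X_{p_0}$ is the product of a disc and $F$, so we obtain a smooth metric on $M$ with $\sec<\epsilon$. Taking $u=1$ in \eqref{eq:I} gives $\vol(X_p)\leq4\pi\rho_p^2\vol(F)$, which proves the volume estimate.

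It remains to prove a Poincar\'e inequality. Below, $C$ denotes absolute constants. For a smooth function $u$ on $M$ put $E=\vol(F)^{-1}\int_Y|\nabla u|^2$. For $x\in S'$, let $\bar u(x)$ and $U(x)^2$ be the mean and the variance of $u(x,\cdot)$ on $F$. We have $|\nabla u|^2=|d_xu-\alpha\cdot\partial_zu|^2+|\partial_zu|^2$, and $z$-derivatives have mean zero on $F$. Hence
$$\int_{S'}|d\bar u|^2\leq E,\qquad\int_{S'}|dU|^2\leq E.$$

Expand $u=\sum u_\xi(x)e^{i\xi\cdot z}$, so that
$$E=\sum_\xi\int_{S'}\big(|du_\xi-i(\xi\cdot\alpha)u_\xi|^2+|\xi|^2|u_\xi|^2\big).$$
The set $\Omega$ is foliated by circles of radii $r\leq d$ about the centres. On such a circle, the lowest eigenvalue of the Laplacian of the connection $d-i\xi\cdot\alpha$ is $r^{-2}\operatorname{dist}(\xi\cdot m,\Z)^2$. By \eqref{eq:flux} this is at least $1$ when $0<|\xi|\leq1$. For $|\xi|>1$ we use the term $|\xi|^2|u_\xi|^2$ instead. Summing over $\xi\neq0$ gives
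$$\int_\Omega U^2\leq E.$$

An $H^1$ function on $A_p$ extends to $B(p,\rho_p)$ with Dirichlet integral multiplied by at most $C$, since this statement is invariant under scaling. Extend $\bar u$ and $U$ in this way and apply the Poincar\'e inequality of $S$. As $\Omega$ has area at least $1$, we get $\int_{S'}U^2\leq CE$, and also $\int_{S'}(\bar u-c)^2\leq CE$ for some constant $c$. Therefore
$$\int_Y(u-c)^2\leq C\int_Y|\nabla u|^2.$$
Finally, \eqref{eq:I2} and integration along the radii of $A_p$ give
\begin{align*}
\int_{X_p}(u-c)^2&\leq16\rho_p^2\int_{X_p}|\nabla u|^2+4\rho_p\int_{\partial X_p}(u-c)^2\\
&\leq C\int_{X_p}|\nabla u|^2+C\int_{A_p\times F}\big((u-c)^2+|\nabla u|^2\big).
\end{align*}
The annuli are disjoint, so summation gives $\int_M(u-c)^2\leq C\int_M|\nabla u|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
If $g$ satisfies \eqref{eq:block}, then $\sec(\epsilon g)<1$ and $\lambda_1(\epsilon g)\geq1/(C\epsilon)$.
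\end{proof}

\section{Prescribed volume and the beginning of the spectrum}\label{sec:prescribe}

We now prove Theorem \ref{thm:prescribe}. By lengthening the list $a_1,\dots,a_k$, we may assume $k\geq2$. The model is the complete graph on the vertices $0,\dots,k$, with the forms
$$Q_q(x)=\sum_{i<j}q_{ij}(x_i-x_j)^2,\qquad x\in\R^{k+1}.$$
The map $q\mapsto Q_q$ identifies $\R^{k(k+1)/2}$ with the space of quadratic forms on $\mathcal H=\{\sum x_i=0\}$, which we give the operator norm. The next lemma goes back to \cite{CdV}.

\begin{lemma}\label{lem:graph}
There is $q^*$, with all $q^*_{ij}>0$, such that $Q_{q^*}$ has eigenvalues $a_1,\dots,a_k$ on $\mathcal H$.
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the orthogonal projection of $\R^{k+1}$ onto the vectors of $\mathcal H$ supported in $\{0,\dots,k+1-j\}$, and put $a_0=0$. The ranges are nested, so $\sum_{j=1}^k(a_j-a_{j-1})\Pi_j$ has the required eigenvalues. The off-diagonal entries of every $\Pi_j$ are nonpositive, and those of $\Pi_1$ are negative.
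\end{proof}

Fix $\eta>0$ such that the closed ball $\mathcal B$ of radius $2\eta$ about $q^*$ consists of positive weights.

Joining $k+1$ blocks along the edges of a complete graph would change the topology of $M$. We join them along a star instead, and let the conductances of the branches depend on the point of $F$. The complete graph appears on averaging over $F$.

\begin{lemma}\label{lem:star}
There are smooth positive functions $c_0,\dots,c_k$ on $\R/\Z$, depending smoothly on $q\in\mathcal B$, such that the form
$$\widetilde Q_q(x)=\int_0^1\min_{b\in\R}\sum_ic_i(\vartheta)(x_i-b)^2\,d\vartheta$$
satisfies $\|\widetilde Q_q-Q_q\|\leq\eta$ for all $q\in\mathcal B$.
\end{lemma}

\begin{proof}
Cut the circle into $\ell=k(k+1)/2$ equal arcs, indexed by the pairs $\{i,j\}$, and let $\chi_{ij}$ be their indicator functions. For $c_i=2\ell\sum_{j\neq i}q_{ij}\chi_{ij}$, the integrand on the arc $\{i,j\}$ is $\ell q_{ij}(x_i-x_j)^2$, so that $\widetilde Q_q=Q_q$. Now approximate each $\chi_{ij}$ by a smooth bump function supported in its arc, and add a small positive constant to each $c_i$.
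\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prescribe}]
Let $\delta>0$ be small. The constants $C$, and the terms $o(1)$ as $\delta\to0$, will be uniform in $q\in\mathcal B$ and in the torus $F$, provided $|d\vartheta|\leq1$. Apply Proposition \ref{prop:block} with $\min\{\delta,\delta\epsilon/2\}$ in place of $\epsilon$, and with
\begin{equation}\label{eq:VF}
\vol(F)=\frac{V}{(k+1)A\,\delta^{n/2}}.
\end{equation}
We check at the end that this choice is allowed. Block $0$ is $M$, and blocks $1,\dots,k$ are copies of $S^2\times F$.

\smallskip
\noindent\emph{The metrics.}
Fix a funnel $dr^2+w(r)^2d\varphi^2$, $0\leq r\leq2$, where $w$ is convex, equal to $1$ near $0$ and to $r$ near $2$. In each block, replace the disc of radius $2\delta^2$ at the centre of $D$ by this funnel, with lengths multiplied by $\delta^2$. We obtain manifolds $M_0,\dots,M_k$, each with a product collar on the product of $F$ and a circle of radius $\delta^2$.

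Fix a sphere with $k+1$ holes, with curvature at most zero and cylindrical collars of radius $1$. One is obtained from a hyperbolic punctured sphere by making the cusps cylindrical and rescaling. Multiply its lengths by $\delta^2$, and call the result $\Sigma$.

Choose a constant $\nu>0$ smaller than all the $1/c_i$, and a smooth $\psi\geq0$ with compact support in $(0,1)$ and integral $1$. Put $\sigma_i(s,\vartheta)=\nu+(c_i(\vartheta)^{-1}-\nu)\psi(s)$. Join $M_i$ to the $i$th boundary component of $\Sigma\times F$ by the tube $[0,1]\times S^1\times F$ with metric
$$(2\pi\delta/A)^2\,\sigma_i(s,\vartheta(z))^2ds^2+\delta^4d\varphi^2+|dz|^2.$$
For fixed $z$ this is a flat cylinder of length $O(\delta)$ and area $O(\delta^3)$. The ratio of its circumference to its length is $\delta Ac_i(\vartheta(z))$.

The complement of $M_0$ is the product of a disc and $F$. We have thus defined a continuous family $g_q$ of smooth metrics on $M$. The curvature of a tube is given by $-\Hess_z\sigma_i/\sigma_i$, so it is at most $C|d\vartheta|^2$. Hence $\sec(g_q)<\delta\epsilon/2$ as soon as
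\begin{equation}\label{eq:slow}
|d\vartheta|\leq1,\qquad C|d\vartheta|^2<\delta\epsilon/2.
\end{equation}
Let $\hat g_q$ be the multiple of $g_q$ of volume $V$. By \eqref{eq:block} and \eqref{eq:VF}, $\hat g_q=(1+o(1))\delta g_q$. In particular $\sec(\hat g_q)<\epsilon$.

\smallskip
\noindent\emph{Comparison with the graph.}
With integrals taken in the metric $g_q$, put
$$\|u\|^2=\frac1{A\vol(F)}\int_Mu^2,\qquad E(u)=\frac1{\delta A\vol(F)}\int_M|\nabla u|^2.$$
The Rayleigh quotient of $\hat g_q$ is $(1+o(1))E(u)/\|u\|^2$.

Given $x\in\R^{k+1}$, let $u_x$ equal $x_i$ on $M_i$ and $\sum c_ix_i/\sum c_i$ on $\Sigma\times F$. On the tubes let it be linear in arclength for each $z$. Its $z$-derivatives are $O(|x|)$ and are supported over an area $O(\delta^3)$. Therefore $E(u_x)=\widetilde Q_q(x)+o(1)|x|^2$ and $\|u_x\|^2=(1+o(1))|x|^2$. If $\mu_1\leq\dots\leq\mu_k$ are the eigenvalues of $\widetilde Q_q$ on $\mathcal H$, the min-max principle gives
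\begin{equation}\label{eq:upper}
\lambda_j(\hat g_q)\leq\mu_j+o(1),\qquad1\leq j\leq k.
\end{equation}

Conversely, let $u$ be smooth and let $x_i$ be its mean on $M_i$. The $M_i$ have Poincar\'e constants bounded independently of $\delta$. To see this, extend $u(\cdot,z)$ from the annulus of radii $2\delta^2$ and $4\delta^2$ to the inner disc by a fixed rescaled linear operator, bounded in $L^2$ and in the Dirichlet seminorm, and apply \eqref{eq:block}. The funnel is then controlled by the same annulus, by scaling. Thus
\begin{equation}\label{eq:room}
\frac1{\vol(F)}\int_{M_i}(u-x_i)^2\leq C\delta E(u).
\end{equation}

Let $y_i(z)$ and $y_i'(z)$ be the means of $u(\cdot,z)$ on the two end circles of the $i$th tube, the first being on $\partial M_i$. Let $b(z)$ be its mean on $\Sigma$, and write $\langle\cdot\rangle$ for the mean over $F$. Then
\begin{gather*}
\langle(y_i-x_i)^2\rangle\leq C\delta\log(1/\delta)E(u),\qquad\langle(y_i'-b)^2\rangle\leq C\delta E(u),\\
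\sum_i\langle c_i(y_i-y_i')^2\rangle\leq E(u).
\end{gather*}
The first inequality follows from \eqref{eq:room} and the Cauchy--Schwarz inequality along the radii of the funnel and of $D$. The second is the scale invariant trace inequality on $\Sigma$. The third is the Cauchy--Schwarz inequality along the tubes. By the triangle inequality,
\begin{equation}\label{eq:lower}
\widetilde Q_q(x)\leq\sum_i\langle c_i(x_i-b)^2\rangle\leq(1+o(1))E(u).
\end{equation}

The same three inequalities give $\langle y_i^2\rangle+\langle b^2\rangle\leq C(|x|^2+E(u))$. Using the Poincar\'e inequality on each cylinder and on $\Sigma$, we see that the tubes and $\Sigma\times F$ contribute at most $C\delta^3(|x|^2+E(u))$ to $\|u\|^2$. Together with \eqref{eq:room}, this yields
\begin{equation}\label{eq:norm}
\big|\,\|u\|^2-|x|^2\big|\leq o(1)\big(|x|^2+E(u)\big).
\end{equation}

\smallskip
\noindent\emph{Exact prescription.}
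Taking $x=0$ in \eqref{eq:norm} shows that $\lambda_{k+1}(\hat g_q)\to\infty$ as $\delta\to0$. So the span $\mathcal E_q$ of the eigenfunctions for $\lambda_1,\dots,\lambda_k$ depends continuously on $q$. By \eqref{eq:upper} and \eqref{eq:norm}, the map $u\mapsto x$ is within $o(1)$ of an isometry on $\R\oplus\mathcal E_q$, and it sends constants to constant vectors. Its composition with the projection onto $\mathcal H$ is therefore within $o(1)$ of an isometry $\mathcal E_q\to\mathcal H$.

Let $T_q$ be the isometry in the polar decomposition of this composition. Transport the Laplacian of $\hat g_q$ from $\mathcal E_q$ to $\mathcal H$ by $T_q$, and let $\Phi(q)$ be the associated quadratic form. It is continuous in $q$, and its eigenvalues are $\lambda_1(\hat g_q),\dots,\lambda_k(\hat g_q)$.

By \eqref{eq:lower}, the form $\Phi(q)-\widetilde Q_q$ is bounded below by $-o(1)$. By \eqref{eq:upper}, its trace is at most $o(1)$. Hence it tends to zero, and $\|\Phi(q)-Q_q\|\leq2\eta$ for small $\delta$. The map $Q_q\mapsto Q_{q^*}+Q_q-\Phi(q)$ then sends $\mathcal B$ to itself. At a fixed point, given by Brouwer's theorem, $\Phi(q)=Q_{q^*}$. By Lemma \ref{lem:graph}, $\hat g_q$ has the required eigenvalues.

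It remains to satisfy \eqref{eq:VF} and \eqref{eq:slow}. If $n\geq4$, first fix $\delta$ small enough for the estimates above. For all large $V$, Proposition \ref{prop:block} then provides a torus of volume \eqref{eq:VF}, and \eqref{eq:slow} holds because $|d\vartheta|\to0$. If $n=3$, fix any $V>0$. Every value of $\vol(F)$ is available, and $|d\vartheta|^2=\vol(F)^{-2}=O(\delta^3)$, so \eqref{eq:slow} holds for small $\delta$.
\end{proof}

\end{document}
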